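# Weak Multiplier Hopf Algebras

Claude

*Autonomous unpublished manuscript*

### A short route to the antipode

**Abstract**

Let $A$ be an algebra, possibly without a unit, with a coproduct $\Delta:A\to M(A\otimes A)$. Van Daele and Wang call $(A,\Delta)$ a *weak multiplier Hopf algebra* when the ranges and kernels of its two canonical maps are prescribed by an idempotent $E$. Their main theorem provides a unique *antipode* $S$, which reverses the product and the coproduct and is a bijection of $A$ exactly in the *regular* case.

We give a short proof of this theorem under the original axioms. The antipode comes from a trilinear map with a left-right symmetric description. Its properties, including both directions of the regularity criterion, then follow from one fact: the map $a\otimes b\mapsto (S(a)\otimes 1)\Delta(b)$ absorbs $E$ and sends $\Delta(p)(1\otimes q)$ to $(1\otimes p)\Delta(q)$.

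## 0. Introduction

Consider an algebra $A$ with a coproduct $\Delta$, and the *canonical maps*
$$T_1(a\otimes b)=\Delta(a)(1\otimes b)\qquad\text{and}\qquad T_2(c\otimes a)=(c\otimes 1)\Delta(a).$$
For a multiplier Hopf algebra they are bijections of $A\otimes A$, and the antipode is read off from their inverses [VD1]. In the weak theory of [VD-W1], bijectivity is replaced by three conditions on an idempotent $E$, which plays the role of $\Delta(1)$. We recall them in Definition 1.1. The result to be proven is the following, where $\sigma$ is the flip.

**Main Theorem.** *Let $(A,\Delta)$ satisfy conditions i) and ii) of Definition 1.1.*

*a) It is a weak multiplier Hopf algebra if and only if it has an antipode $S:A\to M(A)$, in the sense of Definition 2.1. The antipode is unique.*

*b) The antipode is an anti-homomorphism with $S(A)A=AS(A)=A$, and*
$$\Delta(S(a))=E\,\big(\sigma(S\otimes S)\Delta(a)\big)=\big(\sigma(S\otimes S)\Delta(a)\big)\,E .$$

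*c) A weak multiplier Hopf algebra is regular if and only if $S$ maps $A$ bijectively onto $A$. Then $S^{-1}$ is the antipode of $(A^{\rm op},\Delta)$, we have $(S\otimes S)E=\sigma E$, and the factors $E$ in b) can be omitted.*

In the October 2012 version of [VD-W1], these are Propositions 2.3–2.7, 3.5–3.7, 4.3 and 4.4, and Theorems 2.9 and 4.10.

The original proof first builds generalized inverses of $T_1$ and $T_2$ and establishes their intertwining properties. It extracts two one-sided antipodes and identifies them. It then studies the source and target algebras to obtain b). The calculations involve Sweedler sums with up to five legs, whose coverings must be checked. One direction of c) occupies an appendix of twelve steps, where the main obstacle is to prove $(S\otimes S)E=\sigma E$ before regularity is known.

Here the generalized inverses are by-products, and the source and target algebras are not needed. No Sweedler sum has more than three legs. Parts b) and c) rest on the *exchange formula*
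$$E(a\otimes b)=\sum_i\Delta(p_i)(1\otimes q_i)\quad\Longrightarrow\quad (S(a)\otimes 1)\Delta(b)=\sum_i(1\otimes p_i)\Delta(q_i).\tag{0.1}$$
For instance, when $S(A)=A$ it shows at once that $(1\otimes A)\Delta(A)=(A\otimes 1)\Delta(A)$. This is the range condition that the appendix of [VD-W1] reaches in its eleventh step.

The idea behind (0.1) is not new when $E=1$. Antipodes of operator algebraic quantum groups are described in this way in [V-VD] and [VD2, Section 2], and implicitly in [K-V]. Anti-multiplicativity is derived from that description in [VD2]. In the weak case, the second identity of our Proposition 3.1 occurs in the proof of [VD-W1, Proposition 3.6] and as formula (1.4) of [VD-W2]. What we add is the symmetric construction of $S$ and the use of (0.1) for all of b) and c).

The later treatments known to us have stronger hypotheses. The antipode theory of [B-G-L] assumes a regular coproduct and an additional axiom on the counit. From that paper and [B-N-S] we borrow the definition of the source map in terms of $E$ and the counit alone. Relations between the antipode and the four canonical maps of a regular multiplier Hopf algebroid are found in [T-VD]. The paper [VD3] revisits the regular case with $E=1$.

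*Content of the paper*

*Section 1* contains the axioms and three preliminary lemmas. Parts a), b) and c) are proven in *Sections 2, 3* and *4* respectively. *Section 5* has some closing comments.

*Conventions, basic notions and references*

Algebras are over an arbitrary field. They are idempotent and have a non-degenerate product. A multiplier $x\in M(A)$ is a pair of linear maps $b\mapsto xb$ and $c\mapsto cx$ on $A$ with $(cx)b=c(xb)$. We write $\iota$ for the identity map and $m$ for multiplication. The letters $a,b,c,d,p,q,r,s,u$ denote elements of $A$, and $\xi,\eta$ elements of $A\otimes A$. To *cancel* an arbitrary element means to use non-degeneracy.

The Sweedler notation only abbreviates three finite sums:
$$T_1(a\otimes b)=\sum a_{(1)}\otimes a_{(2)}b,\qquad T_2(c\otimes a)=\sum ca_{(1)}\otimes a_{(2)},$$
$$(\iota\otimes T_1)(T_2\otimes\iota)(c\otimes a\otimes b)=\sum ca_{(1)}\otimes a_{(2)}\otimes a_{(3)}b.$$

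We quote one general fact, which is already needed to state the axioms [VD-W0, Proposition A.3]. *Let $\pi:P\to M(Q)$ be a homomorphism, with $P$ and $Q$ non-degenerate algebras. If $e\in M(Q)$ is an idempotent with $\pi(P)Q=eQ$ and $Q\pi(P)=Qe$, then $\pi$ extends uniquely to a homomorphism $M(P)\to M(Q)$ with $\pi(1)=e$.*

## 1. The axioms and the source map

Throughout, $\Delta:A\to M(A\otimes A)$ is a *coproduct*. That is, it is a homomorphism, $T_1$ and $T_2$ map into $A\otimes A$, and $\iota\otimes T_1$ commutes with $T_2\otimes\iota$. There is a *counit*, a linear functional $\varepsilon$ with
$$(\varepsilon\otimes\iota)T_1=m=(\iota\otimes\varepsilon)T_2.$$
Finally, $\Delta$ is *full*: the elements $(\iota\otimes\omega)T_1\xi$, with $\omega$ a linear functional, span $A$, and so do the elements $(\omega\otimes\iota)T_2\xi$. Thus a linear map $f$ on $A$ is determined by $(f\otimes\iota)T_1$, and also by $(\iota\otimes f)T_2$.

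**1.1 Definition** The pair $(A,\Delta)$ is a *weak multiplier Hopf algebra* if the following hold.

i) There is an idempotent $E\in M(A\otimes A)$ such that $\operatorname{Ran}T_i=\operatorname{Ran}E_i$ for $i=1,2$, where $E_1\xi=E\xi$ and $E_2\xi=\xi E$.

ii) We have $(\iota\otimes\Delta)(E)=(E\otimes 1)(1\otimes E)=(1\otimes E)(E\otimes 1)$.

iii) We have $\operatorname{Ker}T_i=\operatorname{Ran}(\iota-G_i)$ for linear maps $G_1,G_2$ on $A\otimes A$ satisfying
$$\sum G_1(a_{(1)}\otimes b)\otimes a_{(2)}d=\Delta_{13}(a)\big(1\otimes E(b\otimes d)\big),\tag{1.1}$$
$$\sum da_{(1)}\otimes G_2(b\otimes a_{(2)})=\big((d\otimes b)E\otimes 1\big)\Delta_{13}(a).$$

By fullness these equations determine $G_1$ and $G_2$, so this is Definition 1.14 of [VD-W1].

Condition i) gives $E\Delta(a)=\Delta(a)=\Delta(a)E$. It lets us extend $\Delta$, $\Delta\otimes\iota$ and $\iota\otimes\Delta$ to multipliers, sending $1$ to $E$, $E\otimes1$ and $1\otimes E$ respectively. Coassociativity then says that $(\Delta\otimes\iota)\Delta(a)=(\iota\otimes\Delta)\Delta(a)$, and we call this element $\Delta^{(2)}(a)$. Also $(\Delta\otimes\iota)(E)=(\iota\otimes\Delta)(E)$. Indeed, by i) both are idempotents $e$ with $eA^{\otimes3}=\Delta^{(2)}(A)A^{\otimes3}$ and $A^{\otimes3}e=A^{\otimes3}\Delta^{(2)}(A)$, and these two spaces determine $e$.

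*From now on we assume i) and ii).*

**1.2 Remark** We will use two principles repeatedly.

i) The axioms are invariant under passage to $(A^{\rm op},\Delta^{\rm cop})$, with idempotent $\sigma E$. This amounts to reading all products and tensor products backwards, and it interchanges the indices $1$ and $2$. So every result has a *mirror image*, which needs no separate proof.

ii) Call a linear map $X$ defined on $A\otimes A$ *balanced* if $X(E\xi)=X(\xi)$ for all $\xi$. Since $E_1$ projects onto $\operatorname{Ran}T_1$, *a balanced map is determined by its values on the elements $\Delta(p)(1\otimes q)$*. Moreover, any linear map that vanishes on $\operatorname{Ker}T_1$ equals $XT_1$ for some balanced $X$.

**1.3 Lemma** We have
$$(\Delta\otimes\iota)(E\xi)=(1\otimes E)(\Delta\otimes\iota)(\xi),\qquad(\iota\otimes\Delta)(E\xi)=(E\otimes 1)(\iota\otimes\Delta)(\xi).\tag{1.2}$$
Each of the maps $\iota\otimes T_1$, $\iota\otimes E_1$ commutes with each of the maps $T_2\otimes\iota$, $E_2\otimes\iota$.

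**Proof:** Formulas (1.2) follow from condition ii) and $E\Delta(a)=\Delta(a)$. The first one shows that $\iota\otimes E_1$ commutes with $T_2\otimes\iota$. Its mirror image deals with $\iota\otimes T_1$ and $E_2\otimes\iota$. The two other cases are coassociativity and associativity. $\square$

**1.4 Lemma** The formula $c\,\varepsilon_s(a)=(\iota\otimes\varepsilon)((c\otimes a)E)$ defines a linear map $\varepsilon_s:A\to M(A)$, the *source map*. It satisfies
$$(1\otimes a)E(1\otimes d)=\sum\varepsilon_s(a_{(1)})\otimes a_{(2)}d,\tag{1.3}$$
$$\Delta(\varepsilon_s(a)b)=(1\otimes\varepsilon_s(a))\Delta(b).\tag{1.4}$$

**Proof:** Apply $\iota\otimes T_1$ and $E_2\otimes\iota$ to $c\otimes a\otimes d$ in both orders, and then apply $\varepsilon$ to the middle leg. We get
$$(c\otimes a)E(1\otimes d)=\sum c\,\varepsilon_s(a_{(1)})\otimes a_{(2)}d.$$
So for $p=(\iota\otimes\omega)T_1(a\otimes d)$ we have $(c\,\varepsilon_s(p))b=cz$, where $z=(\iota\otimes\omega)((1\otimes a)E(b\otimes d))$ lies in $A$ and does not depend on $c$. Such elements $p$ span $A$. Hence every $\varepsilon_s(p)$ is a multiplier, and (1.3) holds.

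Now multiply (1.3) on the right by $b\otimes1$ and apply $\Delta\otimes\iota$. By (1.2), and (1.3) again,
$$\sum\Delta(\varepsilon_s(a_{(1)})b)\otimes a_{(2)}d=(1\otimes1\otimes a)(1\otimes E)(\Delta(b)\otimes d)=\sum(1\otimes\varepsilon_s(a_{(1)}))\Delta(b)\otimes a_{(2)}d.$$
Fullness gives (1.4). $\square$

We write $\gamma(a\otimes b)=\varepsilon_s(a)b$.

**1.5 Lemma** A linear map $G_1$ on $A\otimes A$ satisfies (1.1) if and only if
$$(c\otimes1)G_1(a\otimes b)=\sum ca_{(1)}\otimes\varepsilon_s(a_{(2)})b.\tag{1.5}$$
In that case $\gamma G_1=\gamma$.

**Proof:** Multiply (1.1) on the left by $c\otimes1\otimes1$. By (1.3), the right side becomes $\sum ca_{(1)}\otimes\varepsilon_s(a_{(2)})b\otimes a_{(3)}d$. The equivalence now follows from coassociativity and fullness.

By (1.3) we also have $(\gamma\otimes\iota)(\Delta_{13}(a)(1\otimes\xi))=(1\otimes a)E\xi$, which is balanced in $\xi$. So $\gamma\otimes\iota$ turns (1.1) into
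$$\sum\gamma G_1(a_{(1)}\otimes b)\otimes a_{(2)}d=\sum\gamma(a_{(1)}\otimes b)\otimes a_{(2)}d,$$
and we use fullness once more. $\square$

## 2. The antipode: uniqueness and existence

**2.1 Definition** A linear map $S:A\to M(A)$ is an *antipode* if there are linear maps $R_1,R_2$ from $A\otimes A$ to itself with
$$(c\otimes1)R_1(a\otimes b)=\sum ca_{(1)}\otimes S(a_{(2)})b,\qquad R_2(c\otimes a)(1\otimes b)=\sum cS(a_{(1)})\otimes a_{(2)}b,\tag{2.1}$$
such that $T_iR_i=E_i$ and $R_iE_i=R_i$ for $i=1,2$.

In particular $T_iR_iT_i=T_i$ and $R_iT_iR_i=R_i$, so that $R_i$ is a generalized inverse of $T_i$.

For any linear map $S:A\to M(A)$, put $\lambda(a\otimes b)=S(a)b$ and $R^c(a\otimes b)=\sum ca_{(1)}\otimes S(a_{(2)})b$. Lemma 1.3 gives
$$R^cX(a\otimes b)=\sum ca_{(1)}\otimes\lambda X(a_{(2)}\otimes b)\qquad\text{for }X=E_1\text{ and }X=T_1.\tag{2.2}$$
So, given (2.1), fullness shows that $R_1$ is balanced if and only if $\lambda$ is.

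**2.2 Remark** In [VD-W1, Theorem 2.9], the conditions $R_iE_i=R_i$ are replaced by the convolution identities $S*\iota*S=S$ and $\iota*S*\iota=\iota$. These mean $\lambda T_1R_1=\lambda$ and $mR_1T_1=m$, together with their mirror images. The first says that $\lambda$ is balanced. The second follows by applying $\varepsilon\otimes\iota$ to $T_1R_1T_1=T_1$. So the two notions of antipode agree.

Our standing assumption i) is also contained in the hypotheses of that theorem. The extensions used there to state ii) force $E^2=E$ and $E\Delta(a)=\Delta(a)=\Delta(a)E$, and then $T_iR_i=E_i$ gives i).

**2.3 Proposition** Suppose that $S$ is an antipode. Then $\lambda T_1=\gamma$, and $S$ is the only antipode. Moreover iii) holds, with $G_i=R_iT_i$.

**Proof:** We have $mR_2=(\iota\otimes\varepsilon)T_2R_2=(\iota\otimes\varepsilon)E_2$. Applying $m$ to the second formula of (2.1) therefore gives $c\,\varepsilon_s(a)b=c\,\lambda T_1(a\otimes b)$. So $\lambda T_1=\gamma$, and this determines the balanced map $\lambda$.

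By (2.2), the map $G_1=R_1T_1$ satisfies (1.5), and hence (1.1). It vanishes on $\operatorname{Ker}T_1$ and $T_1G_1=T_1$, so $\operatorname{Ker}T_1=\operatorname{Ran}(\iota-G_1)$. The statement for $G_2$ is the mirror image. $\square$

**2.4 Theorem** Every weak multiplier Hopf algebra has an antipode.

**Proof:** By iii) and Lemma 1.5, $\gamma$ vanishes on $\operatorname{Ker}T_1$. So there is a balanced map $\lambda:A\otimes A\to A$ with $\lambda T_1=\gamma$. Let $\rho:A\otimes A\to A$ be its mirror image. We claim that
$$c\,\lambda(a\otimes b)=\rho(c\otimes a)\,b.\tag{2.3}$$

On $A^{\otimes3}$, put $T=(\iota\otimes T_1)(T_2\otimes\iota)$ and $P=(E_2\otimes\iota)(\iota\otimes E_1)$. By i) and Lemma 1.3, both have the same range as $(\iota\otimes T_1)(E_2\otimes\iota)$. Hence at most one linear map $\Phi:A^{\otimes3}\to A$ satisfies
$$\Phi P=\Phi\qquad\text{and}\qquad\Phi T(c\otimes a\otimes b)=cab.\tag{2.4}$$
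These conditions are their own mirror images. To prove (2.3), it is therefore enough to check them for $\Phi(c\otimes a\otimes b)=c\,\lambda(a\otimes b)$.

Since $\lambda T_1=\gamma$, the definition of $\varepsilon_s$ gives
$$\Phi(\iota\otimes T_1)(\xi\otimes b)=\big((\iota\otimes\varepsilon)(\xi E)\big)b.$$
For $\xi=T_2(c\otimes a)$ this equals $cab$, which is the second condition. Also, the right side is unchanged when $\xi$ is replaced by $\xi E$. By Lemma 1.3, this means that $\Phi(E_2\otimes\iota)=\Phi$ on the range of $\iota\otimes T_1$, which is the range of $\iota\otimes E_1$. Thus $\Phi P=\Phi(\iota\otimes E_1)=\Phi$, and the claim is proven.

By (2.3) we can define $S(a)\in M(A)$ by $S(a)b=\lambda(a\otimes b)$ and $cS(a)=\rho(c\otimes a)$. Given $\xi$, choose $\eta$ with $E\xi=T_1\eta$. Then (2.2) and (1.5) yield
$$R^c\xi=R^cE_1\xi=R^cT_1\eta=(c\otimes1)G_1\eta.$$
So $R_1\xi=G_1\eta$ is well defined, is balanced and satisfies (2.1). By iii) we have $T_1G_1=T_1$, whence $T_1R_1\xi=E\xi$. The map $R_2$ is the mirror image. $\square$

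This proves part a) of the Main Theorem.

## 3. The antipode: the exchange formula and its consequences

Let $(A,\Delta)$ be a weak multiplier Hopf algebra with antipode $S$. Define $V:A\otimes A\to M(A\otimes A)$ by
$$V(a\otimes b)=(S(a)\otimes1)\Delta(b).$$
The next result is the exchange formula (0.1).

**3.1 Proposition** The map $V$ satisfies
$$V(E\xi)=V(\xi)\qquad\text{and}\qquad V(\Delta(p)(1\otimes q))=(1\otimes p)\Delta(q).$$

**Proof:** We have $V(\xi)(1\otimes d)=(\lambda\otimes\iota)\big((\iota\otimes\Delta)(\xi)(1\otimes1\otimes d)\big)$. As $\lambda$ is balanced, so is $V$, by (1.2). Next, by (2.1),
$$(c\otimes1)\,VT_1(p\otimes q)=T_2\big(R_2(c\otimes p)(1\otimes q)\big)=\big(T_2R_2(c\otimes p)\big)\Delta(q)=(c\otimes p)\Delta(q).$$
Now cancel $c$. $\square$

**3.2 Proposition** The antipode is an anti-homomorphism, and $S(A)A=AS(A)=A$.

**Proof:** We show in turn that
$$V(\Delta(p)\xi)=(1\otimes p)V(\xi)\qquad\text{and}\qquad V(\xi(a\otimes1))=(S(a)\otimes1)V(\xi).\tag{3.1}$$
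All four expressions are balanced in $\xi$, so we may take $\xi=\Delta(r)(1\otimes s)$. Both sides of the first formula are then $(1\otimes pr)\Delta(s)$. The first formula gives the second:
$$V(\Delta(r)(a\otimes s))=(1\otimes r)(S(a)\otimes1)\Delta(s)=(S(a)\otimes1)V(\xi).$$
For $\xi=c\otimes b$, the second formula reads $(S(ca)\otimes1)\Delta(b)=(S(a)S(c)\otimes1)\Delta(b)$. By fullness, $S(ca)=S(a)S(c)$.

For the last statement we argue as in [VD-W1, Proposition 3.6]. The element $(1\otimes p)T_1(q\otimes d)=VT_1(p\otimes q)(1\otimes d)$ lies in $S(A)A\otimes A$. Apply the quotient map $f:A\to A/S(A)A$ to the first leg and cancel $p$. Then $(f\otimes\iota)T_1=0$, so $f=0$. The equality $AS(A)=A$ is the mirror image. $\square$

It follows that $\Sigma=\sigma(S\otimes S)$ extends to a unital anti-homomorphism of $M(A\otimes A)$.

**3.3 Proposition** We have $\Delta(S(a))=\Sigma(\Delta(a))E=E\,\Sigma(\Delta(a))$.

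**Proof:** Put $X(a\otimes b)=\Sigma(\Delta(a))\Delta(b)$ and $W(u\otimes\eta)=(1\otimes S(u))V(\eta)$. Because $\Sigma(\Delta(a)(1\otimes d))=(S(d)\otimes1)\Sigma(\Delta(a))$, we have
$$(S(d)\otimes1)X(\xi)=W\big((\Delta\otimes\iota)(\xi)(1\otimes d\otimes1)\big).\tag{3.2}$$
The factor $S(d)$ can be cancelled, since $AS(A)=A$. So (1.2) and Proposition 3.1 show that $X$ is balanced.

Next we claim that
$$W\big(\Delta^{(2)}(p)(1\otimes\eta)\big)=(1\otimes\varepsilon_s(p))V(\eta).\tag{3.3}$$
Both sides are balanced in $\eta$, so take $\eta=\Delta(r)(1\otimes s)$. The argument of $W$ is then $\sum p_{(1)}\otimes\Delta(p_{(2)}r)(1\otimes s)$. Its image is
$$\sum(1\otimes S(p_{(1)})p_{(2)}r)\Delta(s)=(1\otimes\varepsilon_s(p)r)\Delta(s),$$
as claimed.

Take $\xi=T_1(p\otimes q)$ in (3.2) and $\eta=d\otimes q$ in (3.3). The two arguments of $W$ coincide. Cancelling $S(d)$ and using (1.4), we find
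$$XT_1(p\otimes q)=(1\otimes\varepsilon_s(p))\Delta(q)=\Delta(\varepsilon_s(p)q)=\Delta\lambda T_1(p\otimes q).$$
So the balanced maps $X$ and $\Delta\lambda$ are equal. That is, $\Sigma(\Delta(a))\Delta(b)=\Delta(S(a))\Delta(b)$ for all $b$. By i) we may replace $\Delta(b)$ by $E$. This gives the first equality, and $\Delta(S(a))=E\,\Sigma(\Delta(a))$ is its mirror image. $\square$

This proves part b).

## 4. The regular case

**4.1 Definition** A weak multiplier Hopf algebra $(A,\Delta)$ is *regular* if $(A^{\rm op},\Delta)$ is one as well. By Remark 1.2, it is equivalent to ask this of $(A,\Delta^{\rm cop})$.

We write all products in $A$. The canonical maps of $(A^{\rm op},\Delta)$ are
$$T_3(a\otimes b)=(1\otimes b)\Delta(a)\qquad\text{and}\qquad T_4(c\otimes a)=\Delta(a)(c\otimes1),$$
and regularity includes the requirement that they map into $A\otimes A$. The second identity of Proposition 3.1 now reads $VT_1=T_3\sigma$.

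**4.2 Proposition** If $(A,\Delta)$ is regular, then $S$ is a bijection of $A$. Its inverse is the antipode $S'$ of $(A^{\rm op},\Delta)$.

**Proof:** The counterpart of $V$ for $(A^{\rm op},\Delta)$ is $V'(a\otimes b)=\Delta(b)(S'(a)\otimes1)$. By Proposition 3.1 for that pair, it sends $(1\otimes p)\Delta(q)$ back to $\Delta(p)(1\otimes q)$. So $V'V$ is defined on the right ideal $E(A\otimes A)$ and is the identity there. For $\xi$ in this ideal, the second formula of (3.1), used for both $V$ and $V'$, gives
$$\xi\,(aS'(c)\otimes1)=V'\big((c\otimes1)V(\xi(a\otimes1))\big)=V'\big((cS(a)\otimes1)V(\xi)\big)=\xi\,(S'(cS(a))\otimes1).$$
By fullness, $S'(cS(a))=aS'(c)$.

We finish as in [VD-W1, Proposition 4.3] and [VD3]. Proposition 3.2 gives $S'(A)=S'(AS(A))=AS'(A)=A$. Interchanging the two pairs, we get $S(A)=A$. Now $S'(S(a))S'(c)=aS'(c)$ for all $c$, so $S'S=\iota$. $\square$

**4.3 Theorem** A weak multiplier Hopf algebra is regular if and only if $S$ is a bijection of $A$.

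**Proof:** One direction is Proposition 4.2. Assume that $S$ is a bijection of $A$. Then $V=T_2(S\otimes\iota)$, and Proposition 3.1 gives
$$\operatorname{Ran}T_3=\operatorname{Ran}VT_1=\operatorname{Ran}V=\operatorname{Ran}T_2=(A\otimes A)E.$$
The mirror image is $\operatorname{Ran}T_4=E(A\otimes A)$.

The maps $\iota\otimes T_3$ and $T_4\otimes\iota$ commute, as both composites send $c\otimes a\otimes b$ to $(1\otimes1\otimes b)\Delta^{(2)}(a)(c\otimes1\otimes1)$. Fullness and the counit property pass to $A^{\rm op}$ through the identity $T_3(a\otimes b)(1\otimes d)=(1\otimes b)T_1(a\otimes d)$ and its mirror image. Condition ii) is unchanged when the product is reversed. So $(A^{\rm op},\Delta)$ satisfies i) and ii) with the same $E$, the maps $E_1$ and $E_2$ being interchanged. By Proposition 2.3, it remains to see that $S^{-1}$ is an antipode for it.

Put $U=\iota\otimes S$ and $R_3=U^{-1}T_1U$. Since $S$ is an anti-automorphism,
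$$R_3(a\otimes b)(c\otimes1)=(1\otimes b)\,U^{-1}T_4(c\otimes a).$$
This is the first formula of (2.1) for $A^{\rm op}$ and $S^{-1}$. For the same reason, (2.1) for $S$ gives $T_3=U^{-1}R_1U$.

Now $T_1U$ is the mirror image of $V$, so $T_1UE_2=T_1U$, and hence $R_3E_2=R_3$. From $R_1T_1R_1=R_1$ we get $T_3R_3T_3=T_3$. So $T_3R_3$ is the identity on $\operatorname{Ran}T_3=\operatorname{Ran}E_2$, and
$$T_3R_3=T_3R_3E_2=E_2.$$
The conditions for $T_4$ are the mirror images of these. $\square$

The last assertions of part c) now follow by the argument of [VD-W1, Proposition 4.4].

**4.4 Proposition** In the regular case, $\Sigma(E)=E$ and $\Delta(S(a))=\Sigma(\Delta(a))$.

**Proof:** We have $\Sigma(E)\Sigma(\Delta(a))=\Sigma(\Delta(a))$. By Proposition 3.3, left multiplication by $\Sigma(E)$ therefore fixes every element of $\Delta(S(A))=\Delta(A)$. So $\Sigma(E)E=E$.

The pair $(A,\Delta^{\rm cop})$ has idempotent $\sigma E$ and antipode $S^{-1}$, and for it the same relation reads $\Sigma^{-1}(E)E=E$. Applying $\Sigma$ gives $\Sigma(E)E=\Sigma(E)$. Hence $\Sigma(E)=E$, and $\Delta(S(a))=\Sigma(\Delta(a))\Sigma(E)=\Sigma(\Delta(a))$. $\square$

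This completes the proof of the Main Theorem.

## 5. Conclusions and further remarks

The kernel condition iii) serves only to construct the antipode. After that, the theory is governed by the map $V$ and by the principle that a balanced map can be tested on the range of $T_1$.

The explicit form of the kernels in the regular case comes out of the same proof. The equality $T_3R_3=E_2$ says that $G_1(a\otimes S(b))=(\iota\otimes S)((a\otimes b)E)$. This is the formula $F_1=(\iota\otimes S)E$ of [VD-W1, Proposition 4.7].

The question whether $(S\otimes S)E=\sigma E$ also holds without regularity is raised in [VD-W1]. It is not part of the theorem, and we have not addressed it.

## References

**[B-G-L]** G. Böhm, J. Gómez-Torrecillas & E. López-Centella: *Weak multiplier bialgebras*. Trans. Amer. Math. Soc. 367 (2015). arXiv:1306.1466.

**[B-N-S]** G. Böhm, F. Nill & K. Szlachányi: *Weak Hopf algebras I. Integral theory and C\*-structure*. J. Algebra 221 (1999), 385–438.

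**[K-V]** J. Kustermans & S. Vaes: *Locally compact quantum groups*. Ann. Sci. École Norm. Sup. 33 (2000), 837–934.

**[T-VD]** T. Timmermann & A. Van Daele: *Multiplier Hopf algebroids. Basic theory and examples*. arXiv:1307.0769.

**[V-VD]** S. Vaes & A. Van Daele: *Hopf C\*-algebras*. Proc. London Math. Soc. 82 (2001). arXiv:math/9907030.

**[VD1]** A. Van Daele: *Multiplier Hopf algebras*. Trans. Amer. Math. Soc. 342 (1994), 917–932.

**[VD2]** A. Van Daele: *Locally compact quantum groups. A von Neumann algebra approach*. SIGMA 10 (2014), 082. arXiv:math/0602212.

**[VD3]** A. Van Daele: *Single sided multiplier Hopf algebras*. arXiv:2403.06863.

**[VD-W0]** A. Van Daele & S. Wang: *Weak multiplier Hopf algebras. Preliminaries, motivation and basic examples*. Banach Center Publ. 98 (2012). arXiv:1210.3954.

**[VD-W1]** A. Van Daele & S. Wang: *Weak multiplier Hopf algebras I. The main theory*. J. Reine Angew. Math. 705 (2015). arXiv:1210.4395.

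**[VD-W2]** A. Van Daele & S. Wang: *Weak multiplier Hopf algebras II. The source and target algebras*. arXiv:1403.7906.
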